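\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Dual Cascade with Kolmogorov Scaling of All Orders\\
in a Shell Model that Conserves Enstrophy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a shell model with quadratic, local and scale invariant
couplings that conserves energy and the true enstrophy, and we prove that it
supports the dual cascade of 2-dimensional turbulence. In the Sabra model a
K41 inverse cascade is found only when the second invariant has weight
$k^{2s}$ with $s<1/3$, while the physical value is $s=1$. Our model has one
complex amplitude per wavenumber and cascades for every $s>0$. For $s=1$, all
solutions in an invariant cone containing the state of rest have constant
fluxes, K41 scaling of all orders in the inverse range, and Kraichnan scaling
up to logarithms in the direct range. The bounds are uniform in viscosity and
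drag.
\end{abstract}
\maketitle

Two-dimensional turbulence sends energy to large scales and enstrophy to
small scales \cite{Kra}. In experiments and simulations the inverse cascade
follows Kolmogorov (K41) scaling with little or no intermittency
\cite{PT,BCV}. For the Navier-Stokes equations the flux laws can be deduced
from hypotheses on the limit of vanishing dissipation \cite{BCPW}, but the
scaling remains unexplained. Shell models should be an easier setting, yet
with the true enstrophy they settle close to thermal equilibrium
\cite{Aur,DM}.

Gilbert, L'vov, Pomyalov and Procaccia \cite{GLPP} found a partial way out.
The Sabra model \cite{Sabra} with spacing $\lambda$ and parameter
$b=-1-\lambda^{-2s}$ conserves $\sum k_n^{2s}|u_n|^2$. They predicted by a
scaling argument, and observed numerically, a K41 inverse cascade for
$b<-1-\lambda^{-2/3}$, that is for $s<1/3$; see also \cite{TR}. The failure at
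the physical value $s=1$ has since been traced to the dynamics of the triad
phases \cite{BB}. A dual cascade with $s=1$ is found in spectral closures
\cite{Lei} and in a stochastic spectral model \cite{Dit}. Tuteri, Chibbaro and
Alexakis \cite{TCA} recently obtained it in simulations of a shell model on a
tree, where the number of modes per shell grows like $k^2$. Mailybaev
\cite{Mai} derived a non-intermittent inverse cascade perturbatively, in a
stochastic shell model built on energy conservation alone. In this letter we
show that a single deterministic chain suffices for every $s>0$, and we prove
the scaling laws from its equations of motion. To our knowledge this is the
first proof of a dual cascade with K41 scaling in a shell model.

We fix $\lambda>1$ and $s>0$, and write $k_n=\lambda^n$, $g=\lambda^s$,
$h=g^2$. Shell $n\in\mathbb Z$ contains the two wavenumbers $k_n$ and
$k_{n+1/2}$, with amplitudes
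\begin{equation}
u_n=x_n^-+iy_n^+\ ,\qquad u_{n+1/2}=x_n^++iy_n^-\ .
\end{equation}
The energy and enstrophy are $E=\sum E_n$ and $H=\sum H_n$, where
\begin{align}
2E_n&=r_n^2=|u_n|^2+|u_{n+1/2}|^2\ ,\\
2H_n&=k_n^{2s}|u_n|^2+k_{n+1/2}^{2s}|u_{n+1/2}|^2\ .
\end{align}
These are the Sabra invariants for the spacing $\lambda^{1/2}$.

For $\sigma=\pm1$ we call $(x,y)=(x_n^\sigma,y_n^\sigma)$ a doublet. A prime
marks the other doublet of the same shell, and
$(X,Y)=(x_{n+\sigma}^{-\sigma},y_{n+\sigma}^{-\sigma})$ is the facing doublet
of the adjacent shell. With $\kappa=k_{n+\sigma/2}$ and
\begin{gather*}
P=2y-x\ ,\qquad Q=x-y\ ,\\
m=g^{\sigma}(3X+2Y)+2g^{2\sigma}Y\ ,
\end{gather*}
the model is
\begin{align}
\dot x={}&\kappa\,[3XY-(m+3X+2Y)y]\nonumber\\
&+Kk_n(2P'-P)y'-\gamma_nx+3f_n\ ,\label{mx}\\
\dot y={}&\kappa\,[2XY+mx]\nonumber\\
&-Kk_n(2P-P')x'-\gamma_ny+2f_n\ .\label{my}
\end{align}
The damping is $\gamma_n=\nu k_n^{2\alpha}+\mu k_n^{-2\beta}$, with
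$\nu,\mu,\beta>0$ and $\alpha\ge1$. Only shell $0$ is forced. The force
$f_0=f(t)$ is any continuous function with $0\le f\le1$ and time average at
least $\bar f>0$, for example a sample of a random process. The coupling $K$
is any fixed number with
\begin{equation}
K\ge(101h)^2\lambda^{1/2}\ .\label{K}
\end{equation}
We have not tried to optimize this constant.

The $\kappa$-terms are ordinary triad interactions among four consecutive
wavenumbers. The $K$-terms rotate $(x,y')$, so they only shift the phase of
each complex amplitude. (Rotations between modes of one scale are also used in
Tao's dyadic model \cite{Tao}.) To check the conservation laws, let $(x,y)$ be
the doublet $(n,+)$, so that $y,x,X,Y$ have enstrophy weights
$h^n(1,g,g^2,g^3)$. Let $\tilde m$ be the coefficient $m$ of the facing
doublet. Then
\begin{align*}
(g-1)m+g(3X+2Y)&=3g^2X+2g^3Y\ ,\\
(g^2-g^3)\tilde m+g^2(3x+2y)&=3gx+2y\ .
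\end{align*}
It follows that
\begin{align}
\dot E_n&=\Pi_{n-1}-\Pi_n-2\gamma_nE_n+I_E\delta_{n0}\ ,\label{bE}\\
\dot H_n&=Z_{n-1}-Z_n-2\gamma_nH_n+I_H\delta_{n0}\ ,\label{bH}
\end{align}
where $I_E,I_H$ are the inputs by the force and the fluxes are
\begin{align}
\Pi_n&=\kappa\,[xy(3X+2Y)-XY(3x+2y)]\ ,\label{Pi}\\
Z_n&=h^n\kappa\,[xy(3g^2X+2g^3Y)-XY(3gx+2y)]\ .\label{Z}
\end{align}

We consider all initial data with $E+H<\infty$ in the cone
\begin{equation}
\begin{gathered}
0\le y_n^\pm\le x_n^\pm\le2y_n^\pm\ ,\\
3(x_n^++x_n^-)\ge4(y_n^++y_n^-)\quad\text{for all }n\ .
\end{gathered}\label{cone}
\end{equation}
The cone contains the state of rest and places no restriction on the spectrum
$E_n$. We will see that it is invariant, like the cone of positive solutions
of the dyadic model \cite{DN,CF}.

Brackets denote the long time average along a solution. Where the limit does
not exist we use any fixed Banach limit of the running means. We put
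\begin{equation}
\epsilon=\langle I_E\rangle\ ,\quad\eta=\langle I_H\rangle\ ,\quad
S_p(k_n)=\langle|u_n|^p\rangle\ .
\end{equation}
The positive constants $c,C$ depend only on $\lambda,s,K,\alpha,\beta,\bar f$
and the order $p$. They do not depend on $n,\nu,\mu$ or the solution. We write
$A\asymp B$ for $cB\le A\le CB$. In the cone
$|u_n|\asymp|u_{n+1/2}|\asymp r_n\asymp y_n^++y_n^-$, and
$I_E\asymp I_H\asymp fr_0$.

The dimensional amplitude and the inverse Reynolds number of shell $n$ are
\begin{equation}
U_n=\Big[\frac{\min(1,h^{-n})}{k_n}\Big]^{1/3},\qquad
\rho_n=\frac{\gamma_n}{k_nU_n}\ .
\end{equation}
We take as the inertial range any window $n_L\le n\le n_d$, with
$n_L<0<n_d$, for which
\begin{equation}
\delta\equiv h^{n_L}+h^{-n_d}+\sum_{n=n_L}^{n_d}\rho_n\le\delta_0\ .
\end{equation}
Here $\delta_0$ is a small constant of the same kind as $c$, independent of
$p$. The window can be made arbitrarily wide, and $\delta$ arbitrarily small,
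as $\nu,\mu\to0$ in any order. For $s=1$ the sum is
$\asymp\mu k_{n_L}^{-2\beta-2/3}+\nu k_{n_d}^{2\alpha}$, so the window reaches
both dissipative scales up to constant factors.

Our results are as follows. For every $s>0$ we have
$\epsilon\asymp\eta\asymp1$ and
\begin{align}
\langle\Pi_n\rangle&=-\epsilon+O(\delta)\ ,&&n_L\le n<0\ ,\label{R1}\\
\langle Z_n\rangle&=\eta+O(\delta)\ ,&&0\le n\le n_d\ ,\label{R2}\\
S_p(k_n)&\asymp(\epsilon/k_n)^{p/3}\ ,&&n_L<n\le0\ ,\label{R3}\\
S_3(k_n)&\asymp\eta\,k_n^{-1-2s}\ ,&&0\le n\le n_d\ .\label{R4}
\end{align}
The K41 law (\ref{R3}) holds for $0<p\le3$ whatever the value of $s$, and for
\emph{all} $p>0$ when $s>1/3$. For $s=1$ and $0\le n\le n_d$ we have in
addition
\begin{gather}
\sum_{l=0}^{n}k_l^2S_2(k_l)\asymp\eta^{2/3}(n+1)\ ,\label{R5}\\
c\,(n+1)^{\min(0,\,p-3)/2}\le\frac{k_n^pS_p(k_n)}{\eta^{p/3}}\nonumber\\
\le C\,(n+1)^{\max(0,\,p-3)/2}\label{R6}
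\end{gather}
for all $p>0$. Equation (\ref{R5}) is Kraichnan's $k^{-3}$ spectrum in
cumulative form, with no logarithmic correction. Equation (\ref{R6}) fixes
all the direct range exponents at $\zeta_p=p$.

We begin the proof with the invariance of the cone. Since $x=P+2Q$ and
$y=P+Q$, the cone is given by $P,Q\ge0$ for each doublet and
$2(Q+Q')\ge P+P'$ for each shell. Equations (\ref{mx}) and (\ref{my}) give
\begin{align*}
\dot P={}&\kappa\,[XY+2mx+(m+3X+2Y)y]\\
&+Kk_n[2P'Q'-P(3P'+7Q')]-\gamma_nP+f_n\ ,\\
\dot Q={}&\kappa\,[XY-mx-(m+3X+2Y)y]\\
&+Kk_n[P'^2+P(P'+3Q')]-\gamma_nQ+f_n\ .
\end{align*}
In the cone $XY\ge Y^2$, $3X+2Y\le8Y$ and $0\le m\le10hY$; also
$\kappa\le\lambda^{1/2}k_n$. On each face the damping drops out and the force
points inward. On the face $P=0$ every remaining term of $\dot P$ is
nonnegative.

On the face $Q=0$ we have $x=y=P$ and $2Q'\ge P$. The $\kappa$-bracket of
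$\dot Q$ is at least $Y^2-28hYP\ge-(14h)^2P^2$, and the $K$-bracket is at
least $\frac32P^2$. Hence $\dot Q\ge0$ by (\ref{K}).

On the last face put $\Sigma=P+P'=2(Q+Q')$, so that $y+y'=\frac32\Sigma$. The
$\kappa$-bracket of $2\dot Q-\dot P$ is at least
$Y^2-134hYy\ge-(67h)^2y^2$. The two doublets together therefore contribute at
least $-(101h)^2\lambda^{1/2}k_n\Sigma^2$. Their $K$-brackets add up to at
least $2\Sigma^2-2(PQ+P'Q')\ge\Sigma^2$, and (\ref{K}) again gives the right
sign. Thus the vector field never points out of the cone.

By Nagumo's theorem \cite{Nag}, the cone is then invariant for the truncation
to $|n|\le N$. The truncated solutions satisfy
\[
\frac{d}{dt}(E+H)\le CE^{1/2}-2\sum_n\gamma_n(E_n+H_n)\ .
\]
Since $\inf\gamma_n>0$, $E+H$ is bounded for all time and the dissipation is
integrable on finite intervals, uniformly in $N$. The Arzel\`a-Ascoli theorem
yields a global solution in the cone with the same bounds. At fixed $\nu,\mu$
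the ratio $k_n/\gamma_n$ is bounded and tends to zero as $|n|\to\infty$.
Hence the solution is unique in this class, by Gronwall's inequality in
$\ell^2$. Also $\sum(1+h^n)k_nr_n^3$ is locally integrable in time, so that
(\ref{bE}) and (\ref{bH}) may be summed over half-lines with no flux at
infinity.

Next we derive the inequality on which all the upper bounds rest. In the
spirit of Fj{\o}rtoft \cite{Fjo}, we mix the two invariants:
\begin{align}
W_n&=\sum_{j>n}E_j+h^{-n}g^{-3/2}\sum_{j\le n}H_j\nonumber\\
&\asymp\sum_j\min(1,h^{j-n})\,r_j^2\ .
\end{align}
The nonlinearity depletes $W_n$ at the rate
$T_n=h^{-n}g^{-3/2}Z_n-\Pi_n$. By (\ref{Pi}) and (\ref{Z}),
\begin{align*}
T_n/\kappa={}&xy\,[3(g^{1/2}-1)X+2(g^{3/2}-1)Y]\\
&+XY[3(1-g^{-1/2})x+2(1-g^{-3/2})y]\ .
\end{align*}
All the coefficients are positive. With $\Gamma_n=y_n^+y_{n+1}^-=yY$ we get
$T_n\ge ck_n\Gamma_n^{3/2}$, and
\begin{equation}
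\dot W_n\le C\min(1,h^{-n})fr_0-T_n-cD_n\ ,\label{W}
\end{equation}
where $D_n=\sum_j\min(1,h^{j-n})\gamma_jr_j^2$.

To control the amplitudes themselves we differentiate the product of
neighbors $\Gamma_n$, a device taken from the dyadic model \cite{Che}. Since
$P\le y$ and $x'\le2y'$, Eq.~(\ref{my}) implies for every doublet
\begin{equation}
\dot y\ge2\kappa Y^2-4Kk_nyy'-\gamma_ny+2f_n\ .\label{y}
\end{equation}
We apply this to both factors of $\Gamma_n$ and use Young's inequality
$C\Gamma r\le\theta r^3+C_\theta\Gamma^{3/2}$. For any $\theta>0$,
\begin{align}
\dot\Gamma_n\ge{}&2k_n[(y_n^+)^3+(y_{n+1}^-)^3]
-\theta k_n(r_n^3+r_{n+1}^3)\nonumber\\
&-C_\theta T_n-CD_n\ .\label{Gam}
\end{align}
Now take any positive weights with $h^{-2}\le\psi_{l+1}/\psi_l\le h^2$ and
$\Psi\equiv\sum_l\psi_l\min(1,h^{-l})<\infty$, and set
\[
{\cal F}=\sum_l\psi_l(W_l-a\Gamma_l)\ ,\qquad
{\cal G}=\sum_l\psi_lk_lr_l^3\ .
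\]
The sums and their time derivatives converge, because
$\min(1,h^{j-l})\le\max(1,h^j)\min(1,h^{-l})$. In particular ${\cal F}$ is
bounded in time. Every doublet occurs in one of the $\Gamma_l$. So for a small
constant $\theta$ the first line of (\ref{Gam}), summed against $\psi_l$, is
at least $c{\cal G}$. We then choose the constant $a>0$ so small that
(\ref{W}) absorbs $a$ times the second line, and that $a\Gamma_l\le W_l/2$.
The outcome is
\begin{equation}
{\cal F}\asymp\sum_l\psi_lW_l\ ,\qquad
\dot{\cal F}\le C\Psi fr_0-c\,{\cal G}\ ,\label{main}
\end{equation}
with constants that do not depend on the weights.

The flux laws follow quickly. For $\psi_l=h^{-2|l-n|}$ we have
$\Psi\le C\min(1,h^{-n})$, and the average of (\ref{main}) gives
\begin{equation}
\langle r_n^3\rangle\le C\epsilon\,U_n^3\qquad\text{for all }n\ .\label{up3}
\end{equation}
Thus $\epsilon\le C\langle r_0\rangle\le C\epsilon^{1/3}$. The average of
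(\ref{y}) at $n=0$ gives $\bar f\le C(\epsilon^{2/3}+\epsilon^{1/3})$, because
$\gamma_0\le\delta$. Hence $\epsilon\asymp\eta\asymp1$.

By (\ref{up3}), both $\gamma_j\langle E_j\rangle$ and
$\gamma_j\langle H_j\rangle$ are at most $C\rho_j$. Outside the window we use
$E_j\le h^{-n_d}H_j$ for $j>n_d$ and $H_j\le h^{n_L}E_j$ for $j<n_L$,
together with the fact that the total mean dissipation rates are $\epsilon$
and $\eta$. This yields
\begin{equation}
\Big\langle\sum_{j\ge n_L}\gamma_jE_j+\sum_{j\le n_d}\gamma_jH_j
\Big\rangle\le C\delta\ .\label{diss}
\end{equation}
Summing (\ref{bE}) over the shells above $n$, and (\ref{bH}) over the shells
up to $n$, we obtain (\ref{R1}) and (\ref{R2}).

Each flux is moreover limited by the shell that emits it. The brackets in
$-\Pi_n$ and $Z_n$ are at most $16Y^2y-5y^2Y$ and $16g^3y^2Y-5yY^2$
respectively. Maximizing over the receiving amplitude, we find
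\begin{equation}
-\Pi_{n-1}\le Ck_nr_n^3\ ,\qquad Z_n\le Ch^nk_nr_n^3\ .\label{upw}
\end{equation}
With (\ref{R1}), (\ref{R2}) and (\ref{up3}) this proves (\ref{R3}) for $p=3$,
and (\ref{R4}).

A lower bound on $S_2$ needs more, since the flux could in principle be
carried by rare bursts. We exclude this with a minimum principle. Fix
$n_L<n\le0$ and a small $\xi>0$, and define
\begin{gather*}
G_l=\sum_{j\ge l}E_j-\xi\sum_{j=l}^{0}U_j^2\ ,\qquad n\le l\le1\ ,\\
\Phi=\min(0,G_n,\dots,G_0)\ .
\end{gather*}
Note that $G_1\ge0$. If $\Phi=G_l<0$, then $G_l\le G_{l+1}$, which says that
$E_l\le\xi U_l^2$. By (\ref{upw}), $-\Pi_{l-1}\le C\xi^{3/2}$. So almost
everywhere on the set of times $\{\Phi<0\}$,
\[
\dot\Phi\ge I_E-C\xi^{3/2}-2\sum_{j\ge n_L}\gamma_jE_j\ ,
\]
while $\dot\Phi=0$ almost everywhere on $\{\Phi=0\}$. As $\Phi$ is bounded,
$\langle\dot\Phi\rangle=0$, and (\ref{diss}) gives
\[
\langle I_E{\bf 1}_{\Phi<0}\rangle\le C\xi^{3/2}+C\delta\le\epsilon/2
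\]
for small constants $\xi$ and $\delta_0$. Therefore
$\langle I_E{\bf 1}_{\Phi=0}\rangle\ge\epsilon/2$. Since
$\langle I_E^3\rangle\le C$, H\"older's inequality shows that
$\langle{\bf 1}_{\Phi=0}\rangle\ge c$. On that set $G_n\ge0$, and so
\begin{equation}
\sum_{j\ge n}\langle E_j\rangle\ge c\,U_n^2\ .\label{cum}
\end{equation}
The sum commutes with the average because $H$ is bounded.

It remains to locate this energy in shell $n$. Put
$q_l^\pm=\langle(y_l^\pm)^2\rangle/U_l^2$, which is at most $C$ by
(\ref{up3}). The shells $j>n+J$ contribute at most
$C\lambda^{-2J/3}U_n^2$ to (\ref{cum}). For a suitable constant $J$ we thus
have
\begin{equation}
\sum_{l=n}^{n+J}(q_l^++q_l^-)\ge c\ .\label{q}
\end{equation}
On the other hand, averaging (\ref{y}) for both doublets of a shell $l$ in the
window gives
\[
\max(q_{l+1}^-,\,q_{l-1}^+)\le C(q_l^-)^{1/2}+C\delta\ .
\]
We apply this for $l=n,\dots,n+J+1$, which all lie in the window if
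$\delta_0$ is small. If $q_n^-$ and $\delta$ were both below a sufficiently
small constant, every term in (\ref{q}) would be small, a contradiction. Hence
$q_n^-\ge c$, which proves (\ref{R3}) for $p=2$. H\"older's inequality extends
it to $0<p\le3$, and gives the lower bound for all $p>3$.

We now show that for $s>1/3$, the range in which the Sabra model has no K41
inverse cascade, the present one admits no large bursts at all. Let
\[
M=\sup_n\,\limsup_{t\to\infty}\,k_n^{1/3}r_n\ .
\]
Because $h>\lambda^{2/3}$ and $E+H$ is bounded, $k_n^{1/3}r_n$ is bounded in
$n$ and $t$, so $M$ is finite. We must bound it independently of $\nu$ and
$\mu$. With $\psi_l=h^{-2|l-n|}$ we have $\Psi\le C$ and
${\cal F}\asymp\sum_j\min(1,h^{j-n})r_j^2$. We estimate the terms with
$|j-n|\le J$ by ${\cal G}$ and the others by $M$, using dominated convergence.
At large times,
\begin{gather*}
k_n^{2/3}{\cal F}\le C_J{\cal G}^{2/3}+C\theta_J(M+1)^2\ ,\\
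\theta_J=\sum_{|j|>J}\min(1,h^j)\lambda^{-2j/3}\ .
\end{gather*}
The series converges precisely when $s>1/3$. By (\ref{main}), at large times
$\dot{\cal F}\le-1$ whenever ${\cal G}\ge C(M+1)$. Consequently
\[
\limsup_{t\to\infty}k_n^{2/3}{\cal F}\le C_J(M+1)^{2/3}+C\theta_J(M+1)^2\ .
\]
Since $r_n^2\le C{\cal F}$, we may replace the left side by $M^2$, with larger
constants. Choosing $J$ with $C\theta_J\le1/8$, we conclude that $M\le C$:
\begin{equation}
\limsup_{t\to\infty}r_n\le Ck_n^{-1/3}\qquad\text{for all }n\ .\label{sup}
\end{equation}
This completes the proof of (\ref{R3}) for all orders.

Finally we treat the direct range for $s=1$, where $H_j\asymp\Omega_j^2$ with
$\Omega_j=k_jr_j$. Given $n\ge1$, take $\psi_l=h^l\lambda^{-l/n}$ for $l\ge0$
and $\psi_l=h^{2l}$ for $l<0$. Summing geometric series, we find $\Psi\le Cn$
and
\[
{\cal F}\asymp n\sum_{j<0}\Omega_j^2
+n\sum_{j\ge0}\lambda^{-j/n}\Omega_j^2\ .
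\]
By (\ref{sup}), the first sum and $r_0$ are at most $C$ at large times. The
second sum is at most $Cn^{1/3}{\cal G}^{2/3}$ by H\"older's inequality,
because ${\cal G}\ge\sum_{j\ge0}\lambda^{-j/n}\Omega_j^3$. Equation
(\ref{main}) gives $\dot{\cal F}\le-1$ whenever ${\cal G}\ge Cn$. Thus
$\limsup{\cal F}\le Cn^2$, and so
\begin{equation}
\limsup_{t\to\infty}\sum_{j=0}^n\Omega_j^2\le C(n+1)\ ,\qquad n\ge0\ .
\end{equation}
This gives the upper bound in (\ref{R5}). It also shows that eventually
$\Omega_n\le C(n+1)^{1/2}$. Together with $\langle\Omega_n^3\rangle\asymp1$
and H\"older's inequality, this is (\ref{R6}).

For the lower bound in (\ref{R5}) we repeat the minimum principle with
\[
G_l=\sum_{j\le l}H_j-\xi(l+1)\ ,\qquad-1\le l\le n\ ,
\]
and $\Phi=\min(0,G_0,\dots,G_n)$. If $\Phi=G_l<0$, then $G_l\le G_{l-1}$, so
$H_l\le\xi$ and $Z_l\le C\xi^{3/2}$ by (\ref{upw}). Using (\ref{bH}) and
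(\ref{diss}) as before, we get $\langle{\bf 1}_{\Phi=0}\rangle\ge c$ and hence
$\langle\sum_{j\le n}H_j\rangle\ge c(n+1)$. The shells $j<0$ contribute at
most $C$, and $\langle H_0\rangle\ge c$ by (\ref{R3}). This proves (\ref{R5}).

These results do not contradict the threshold of \cite{GLPP}, which arises
from competition with the Gibbs states. The Sabra nonlinearity preserves phase
space volume. Ours has divergence
$Kk_n\sum_\sigma(y_n^\sigma-4x_n^\sigma)$ in shell $n$, which is negative
inside the cone. There $T_n>0$ at every instant, so the two fluxes cannot both
vanish on average. We prove nothing about the Sabra model itself, or about
data outside the cone. The invariance of the cone also uses a force of fixed
direction and a common damping rate for the two wavenumbers of a shell.
Whether the solutions are chaotic, and whether the logarithms in (\ref{R6})
can be removed, are left open.

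In summary, the restriction to $s<1/3$ is not a general property of shell
models on a single chain. With quadratic terms that steer the phases, such a
model has an inverse energy cascade with the K41 spectrum and a direct cascade
of the second invariant for every $s>0$. For the true enstrophy we proved
that the inverse cascade has no anomalous corrections at any order, and that
the direct cascade has the Kraichnan exponents.

\end{document}
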